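\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Pot}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
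\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\dforces}{\Vdash^{*}}

\begin{document}
\title[Strong cardinals from universally Baire determinacy]{Strong cardinals from determinacy and universal Baireness, without fine structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Confirming a conjecture of Sargsyan, M\"uller showed that if the Axiom of Determinacy holds and every set of reals is universally Baire, then some inner model of $\ZFC$ has a limit of Woodin cardinals that is also a limit of strong cardinals. Her proof translates a hod mouse into an ordinary mouse. We give a short proof that uses no mice, iteration trees or smallness assumptions. The strong cardinals are obtained in models of the form $\HOD_p$, from infinite products of ultrafilters and a counting argument.
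\end{abstract}
\maketitle

\section{Introduction}

Extensions of the Axiom of Determinacy ($\AD$) can be measured by the large cardinals they yield in inner models. Woodin showed that $\AD$ itself corresponds to infinitely many Woodin cardinals, see \cite{KW10}. If in addition every set of reals is Suslin, then by work of Woodin and Steel the matching hypothesis is a limit $\lambda$ of Woodin cardinals and of ${<}\lambda$-strong cardinals, see \cite{St09,StADR}. Replacing ``Suslin'' by ``universally Baire'', in the sense of Feng, Magidor and Woodin \cite{FMW92}, turns ``${<}\lambda$-strong'' into ``strong''. One direction of this is due to Larson, Sargsyan and Wilson \cite{LSW25}. The other was conjectured by Sargsyan and established by M\"uller \cite[Theorem 1.1]{Mu21}. We give a new proof of her theorem.

\begin{theorem}[M\"uller]\label{thm:main}
Assume that some proper class model of $\ZF+\AD$ satisfies that every set of reals is universally Baire. Then there is a transitive model of $\ZFC$, containing all ordinals, in which some cardinal is both a limit of Woodin cardinals and a limit of strong cardinals.
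\end{theorem}

The proof in \cite{Mu21}, the only earlier one we know of, starts from Sargsyan's analysis of $\HOD$ \cite{Sa15}. It converts the iteration strategies of a hod mouse into extenders, building on translation procedures of Steel \cite{St08}, Zhu \cite{Zh15} and Sargsyan \cite{Sa17}. Direct limit systems, an iterability proof and a comparison argument then show that the translation succeeds. That method gives the additional information that the model can be taken to be a countably iterable premouse. We prove Theorem \ref{thm:main} in full, but make no such claim about our model.

Apart from textbook material we use a single theorem, Woodin's construction of one Woodin cardinal from $\AD$ (Fact \ref{fact:woodin}). The strong cardinals come from the following result. Robustness, defined in Definition \ref{def:robust}, is a form of strongness that survives the addition of further typical parameters.

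\begin{theorem}\label{thm:step}
Assume $\ZF+\AD$ and that every set of reals is universally Baire. For every set $p$ there is an ultrafilter $\nu_p$, uniformly definable from $p$, such that for each $\alpha<\omega_1$ and $\nu_p$-almost every $t$, some countable ordinal above $\alpha$ is robust over $(p,t)$.
\end{theorem}

The idea is as follows. We construct a notion of ``typical extension'' for countable sequences of sets of ordinals which cannot tell a typical sequence $X$ from a typical extension $X'$ of $X\cat Y$, for any $Y$ that is chosen definably after $X$. Passing from $X$ to $X'$ then gives an extender whose ultrapower contains $Y$. To find this notion, we keep absorbing the least counterexample. The procedure never repeats itself, so it must stop. Theorem \ref{thm:main} follows by applying Theorem \ref{thm:step} and Fact \ref{fact:woodin} alternately along a Prikry sequence. With \cite{LSW25} we recover the equiconsistency stated in \cite{Mu21}.

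\begin{corollary}
The theory $\ZF+\AD+{}$``every set of reals is universally Baire'' is consistent if and only if $\ZFC+{}$``some limit of Woodin cardinals is a limit of strong cardinals'' is consistent.
\end{corollary}

Several ideas are borrowed. Reading an extender off countably many predicates that generate the subsets of its critical point is modelled on the $S$-operators of \cite{St08,Sa17,Mu21}. Absorption and the counting argument are analogues of the use of repeat points in Radin forcing \cite{Ra82,Mi82,Gi10}, written in the language of products of ultrafilters on a semigroup \cite{HS12}. That a strong cardinal might be added generically to a $\HOD$-like model was suggested by the Varsovian models of Sargsyan and Schindler \cite{SaSch18}. The final forcing follows Woodin's method for getting infinitely many Woodin cardinals from $\AD$, see \cite{KW10}. We return from it to an inner model by a Boolean ultrapower, as in the work of Bukovsk\'y and Dehornoy \cite{Bu77,De78}. Lemmas \ref{lem:small}, \ref{lem:uB} and \ref{lem:prikry} are versions of standard facts, proved here because we have very little choice available.

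\section{Preliminaries and notation}

From now on $V$ satisfies $\ZF+\AD$ and every set of reals is universally Baire. That is, for every $A\subseteq\bR={}^\omega\omega$ and every set $Z$ there are trees $T,T'$ on $\omega\times\Ord$ such that $A=\proj(T)$ and the projections of $T$ and $T'$ are complements in every $\Col(\omega,Z)$-extension. Taking leftmost branches, we see that every relation on $\bR$ can be uniformized.

We use the following basic consequences of $\AD$, see \cite{Ka03}. Countable choice for sets of reals and Wadge's lemma hold. Every wellorderable set of reals is countable, and $\omega_1$ is inaccessible in every inner model of $\ZFC$. Every ultrafilter is countably complete, so a function into the power set of a countable set is constant almost everywhere. Finally, the cones generate an ultrafilter $\mu$ on
\[ \cD=\bigl\{\{y\in\bR\mid y\leq_T x\}\bigm| x\in\bR\bigr\}. \]
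Every countable set of reals is a subset of $\mu$-almost every $d\in\cD$.

We abbreviate ``almost every'' by ``a.e.'' The \emph{distribution} of a function under an ultrafilter is the image ultrafilter. $\OD_p$ is the class of sets definable from ordinals and the single parameter $p$, and $\HOD_p$ is the associated model of $\ZFC$. ``Least'' refers to the canonical wellorder of $\OD_p$, which is uniformly definable from $p$. A set is \emph{small} if it is a surjective image of $\bR$. For example, the set $\HC$ of hereditarily countable sets is small.

\begin{fact}[Woodin, {\cite[Section 5.4]{KW10}}]\label{fact:woodin}
Assume $\ZF+\AD$ and let $p$ be a set. For $x\in\bR$ put $[x]_p=\{y\in\bR\mid \HOD_{p,y}=\HOD_{p,x}\}$. Then for a Turing cone of $x$,
\[ \HOD_{p,[x]_p}\models\text{``}\omega_2^{\HOD_{p,x}}\text{ is a Woodin cardinal''}. \]
\end{fact}

Note that $[x]_p$ depends only on the Turing degree of $x$. The ordinal $\omega_2^{\HOD_{p,x}}$ is countable, and it exceeds any given countable ordinal on a cone.

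\begin{lemma}\label{lem:small}
If $D$ is small and $p$ is any set, then the set of $\OD_p$ subsets of $D$ is small.
\end{lemma}
\begin{proof}
Adding a surjection from $\bR$ onto $D$ to the parameter, we may assume $D=\bR$. For each real $x$ only countably many reals are $\OD_{p,x}$, so uniformization gives $f\colon\bR\to\bR$ with $f(x)\notin\OD_{p,x}$ for all $x$. The graph of $f$ is not $\OD_{p,x}$ for any $x$, so it is not Wadge reducible to any $\OD_p$ set. By Wadge's lemma, every $\OD_p$ set of reals is a continuous preimage of this graph.
\end{proof}

Let $V[G]$ be a set generic extension. Trees witnessing universal Baireness of $A$ for a large enough $Z$ have complementary projections in $V[G]$, and $A^G=\proj(T)^{V[G]}$ does not depend on which such trees are used, see \cite[Section 2]{LSW25}. For $A\subseteq\HC$ we define $A^G\subseteq\HC^{V[G]}$ by extending the set of reals that code members of $A$.

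\begin{lemma}\label{lem:uB}
For all $A_1,\dots,A_n\subseteq\HC$,
\[ (\HC,\in,A_1,\dots,A_n)\prec(\HC^{V[G]},\in,A_1^G,\dots,A_n^G). \]
\end{lemma}
\begin{proof}
Consider a countable list in $V$ of conditions $h(x)\in\proj(T)$ on a real $x$, where $h$ is continuous and $T$ is a tree on $\omega\times\Ord$. The list is satisfiable iff a certain tree on the ordinals is illfounded, so its satisfiability is absolute to $V[G]$. Hence, on sets of reals, $A\mapsto A^G$ interprets clopen sets correctly and commutes with Boolean operations and continuous preimages. For the same reason $\exists^\bR(A^G)\subseteq(\exists^\bR A)^G$ for $A\subseteq\bR^2$.

For the reverse inclusion, take $f\colon\bR\to\bR$ with $(x,f(x))\in A$ for all $x\in\exists^\bR A$, and let $F=\{(x,n,m)\mid f(x)(n)=m\}$. There are no $x,n$ with $(x,n,m)\notin F$ for all $m$. There are also no $x\in\exists^\bR A$ and $y$ such that $(x,y)\notin A$ and $(x,n,y(n))\in F$ for all $n$. Both facts persist to $V[G]$, so $F^G$ supplies a witness for every $x\in(\exists^\bR A)^G$.

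Induction on formulas now gives elementarity for second order arithmetic with predicates for sets of reals. The lemma follows by coding.
\end{proof}

For arbitrary $x\in V[G]$ we write $x\in A^G$ if this holds after collapsing the transitive closure of $x$ to be countable. By homogeneity, the answer does not depend on the collapsing generic and is definable in $(V[G],\in,V)$. It stays the same in larger generic extensions. By Lemma \ref{lem:uB}, the sets $A\in\Pot(\HC)^V$ with $x\in A^G$ form an ultrafilter of that Boolean algebra.

\section{Getting infinite products of ultrafilters}

We want to make sense of drawing infinitely many objects in turn, each typical for an ultrafilter that depends on the earlier ones.

\begin{definition}
A \emph{process} on a set $D$ is a function $k$ assigning an ultrafilter $k(r)$ on $D$ to each $r\in D^{<\omega}$. A \emph{$k$-tree with stem $r$} is a set $T\subseteq D^{<\omega}$ of extensions of $r$ that contains $r$, is closed under initial segments extending $r$, and satisfies $\{a\mid t\cat a\in T\}\in k(t)$ for all $t\in T$. Let $\bP_k$ be the set of $k$-trees, ordered by inclusion. We write $r\dforces\varphi$ if some $k$-tree with stem $r$ forces $\varphi$.
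\end{definition}

The forcing language includes a predicate for $V$. The union of the stems in a generic filter $G$ is an $\omega$-sequence $x_G$.

\begin{lemma}\label{lem:prikry}
Let $k$ be a process on $D$ and $r\in D^{<\omega}$.
\begin{enumerate}
\item $r\dforces\varphi$ iff $r\cat a\dforces\varphi$ for $k(r)$-a.e.\ $a$.
\item If $(\tau_n\mid n<\omega)$ is a sequence of names and $r\dforces\varphi(\tau_n)$ for all $n$, then one tree with stem $r$ forces every $\varphi(\tau_n)$.
\item Exactly one of $r\dforces\varphi$ and $r\dforces\neg\varphi$ holds.
\item $\varphi$ holds in $V[G]$ iff $x_G\res n\dforces\varphi$ for all large $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Trees with the same stem are compatible. If $T\Vdash\varphi$, then $t\dforces\varphi$ for all $t\in T$, as witnessed by the part of $T$ above $t$. This gives the forward direction of (1). Conversely, if $t\dforces\varphi$ for all $t\in T$ other than the stem, then $T\Vdash\varphi$. Indeed, every subtree of $T$ contains such a $t$ and is therefore compatible with a tree forcing $\varphi$.

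For the backward direction of (1), apply this to the set of all $t\supseteq r$ such that $t'\dforces\varphi$ whenever $r\subsetneq t'\subseteq t$. This set is a $k$-tree by the forward direction. The same argument, with countable completeness, gives (2).

If neither alternative in (3) holds at $r$, then by (1) the same is true at all nodes of some $k$-tree. This is impossible, since some subtree decides $\varphi$. For (4), whichever of $\varphi$ and $\neg\varphi$ is true is forced by some $T\in G$, and $x_G\res n\in T$ for all large $n$.
\end{proof}

\begin{definition}
For a process $k$ on $\HC$ and $r\in\HC^{<\omega}$, let
\[ k^\infty(r)=\{A\subseteq\HC^\omega\mid r\dforces x_{\dot G}\in A^{\dot G}\}. \]
\end{definition}

By Lemmas \ref{lem:uB} and \ref{lem:prikry}, $k^\infty(r)$ is an ultrafilter concentrating on the infinite extensions of $r$, which we call \emph{paths}. It satisfies the Fubini law
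\begin{equation}\label{eq:fubini}
A\in k^\infty(r)\iff A\in k^\infty(r\cat a)\text{ for $k(r)$-a.e.\ }a.
\end{equation}
We note two consequences. If $T$ is a $k$-tree with stem $r$, then by countable completeness $k^\infty(r)$-a.e.\ path is a branch of $T$. If $A\in k^\infty(r)$, then there is a $k$-tree $T$ with stem $r$ such that $A\in k^\infty(t)$ for all $t\in T$.

The next lemma says that the distribution of a subsequence can be checked one entry at a time.

\begin{lemma}\label{lem:subsequence}
Let $k,l$ be processes on $\HC$, let $T$ be a $k$-tree with stem $r$, and let $\lh(r)=n_0<n_1<\cdots$. Let $\pi$ be the operation on sequences that keeps just the entries at positions $n_1-1,n_2-1,\dots$. Suppose that for all $i$ and all $t\in T$ of length $n_i$, the distribution of $x(n_{i+1}-1)$ under $k^\infty(t)$ is $l(\pi(t))$. Then the distribution of $\pi(x)$ under $k^\infty(r)$ is $l^\infty(\emptyset)$.
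\end{lemma}
\begin{proof}
The trees $T'\subseteq T$ whose stem has one of the lengths $n_i$ are dense below $T$. For each of them, the hypothesis implies that $\pi[T']$ is an $l$-tree. Let $R\subseteq\pi[T']$ be an $l$-tree. Its stem is $\pi(t)$ for some $t\in T'$ of some length $n_i$. By the hypothesis, \eqref{eq:fubini} and countable completeness, the set of paths $x$ such that $\pi(x)$ is a branch of $R$ belongs to $k^\infty(t)$. So it belongs to $k^\infty(t')$ for all $t'$ in some $k$-tree $T''\subseteq T'$ with stem $t$, and then $\pi[T'']\subseteq R$.

Thus $T'\mapsto\pi[T']$ is a projection of forcing notions. A generic $G\subseteq\bP_k$ containing $T$ therefore induces a generic filter on $\bP_l$, whose sequence is $\pi(x_G)$. Now let $A\in l^\infty(\emptyset)$, as witnessed by some $R\subseteq\pi[T]$. The previous paragraph gives $T''\subseteq T$ with stem $r$ and $\pi[T'']\subseteq R$. This tree forces $\pi(x_{\dot G})\in A^{\dot G}$, which by Lemma \ref{lem:uB} means $x_{\dot G}\in(\pi^{-1}[A])^{\dot G}$. So $\pi^{-1}[A]\in k^\infty(r)$. This suffices, as both sides are ultrafilters.
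\end{proof}

\section{The absorption procedure}

Fix a set $p$ for this section and the next. Let $\cO$ be the set of $\OD_p$ subsets of $\HC$, which is small by Lemma \ref{lem:small}. Let $\cB$ be the set of bounded subsets of $\omega_1$, and let $\cS\subseteq\HC$ be the set of sequences of members of $\cB$ whose length is a countable ordinal.

\subsection{Limits of chains}

A \emph{kernel} is a function $v$ assigning to each $s\in\cS$ an ultrafilter $v(s)$ on $\cS$ that concentrates on proper extensions of $s$. If $w$ is any function from $\cS$ to the ultrafilters on some set, we write
\[ wA=\{s\in\cS\mid A\in w(s)\}. \]
For a kernel $v$, define $vw$ by $(vw)A=v(wA)$. So $vw$ means: first extend by $v$, then apply $w$.

\begin{definition}
A \emph{chain} is a sequence of kernels $(v_\eta\mid\eta<\xi)$, where $\xi>0$ is a small ordinal, such that $v_\eta v_\zeta=v_\zeta$ whenever $\eta<\zeta<\xi$. A \emph{schedule} for it is a sequence $c$ of functions $c_n\colon\cD\to\xi$, $n<\omega$, such that for each $\eta<\xi$ and all large $n$, we have $c_n(d)\geq\eta$ for $\mu$-a.e.\ $d$.
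\end{definition}

Schedules exist. If $\xi$ is a successor or has cofinality $\omega$, use constant functions. Otherwise let $c_n(d)=\sup h[d]$ for a surjection $h\colon\bR\to\xi$.

A schedule $c$ and a starting point $s_0=s\in\cS$ determine a process with paths $(d_0,s_1,d_1,s_2,\dots)$: draw $d_n$ by $\mu$, and then draw $s_{n+1}$ by $v_{c_n(d_n)}(s_n)$. Here and below we ignore finite sequences that are not of the intended form. Given a surjection $\rho\colon\bR\to\cO$, the \emph{outcome} of a path is the pair
\[ (z,X)=\Bigl(\bigcup_n\rho[d_n],\ \bigcup_n s_n\Bigr). \]
Let $U(s)$ be the distribution of the outcome, starting from the empty stem. It concentrates on pairs in which $z\subseteq\cO$ is countable and $X\in\cS$ is a proper extension of $s$ of limit length.

Every countable subset of $\cO$ is contained in $\rho[d]$ for $\mu$-a.e.\ $d$. So each $A\in\cO$ belongs to $z$ for a.e.\ outcome. By \eqref{eq:fubini} it also follows that, for a.e.\ path, $z$ is unchanged if we replace $\rho$ by another surjection or use only a fixed infinite subsequence of the $d_n$.

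\begin{lemma}\label{lem:independent}
$U(s)$ does not depend on the schedule. Hence $U$ is definable from $p$ and the chain.
\end{lemma}
\begin{proof}
We run two schedules $c$ and $c'$ in a single process $k$. Each of them has a current index below $\xi$. To \emph{refresh} $c$ for the $n$th time, counting from $0$, is to draw $d$ by $\mu$ and make $c_n(d)$ its current index, and likewise for $c'$. Start with the sequence $s$ and refresh both schedules. Then repeat the following round. Let $\eta$ be the minimum of the two current indices, extend the current sequence by $v_\eta$, and refresh each schedule whose index was $\eta$. We say that these schedules are \emph{served} in the round. When both are refreshed, $c$ goes first.

The record of which schedules are served in which rounds is a real, so it takes one fixed value on a.e.\ path. Let $T$ be a $k$-tree with empty stem such that for each $t\in T$, it takes this value on $k^\infty(t)$-a.e.\ path.

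Each schedule is served infinitely often. For suppose that $c$ is never served after $t\in T$, where its index is $\zeta$. Then above $t$ in $T$ the schedule $c'$ is refreshed infinitely often and always gets an index below $\zeta$. This contradicts the definition of a schedule. The case of $c'$ is symmetric.

Now keep from a path only the members of $\cD$ drawn for $c$ and the sequences drawn in rounds that serve $c$. On $T$ these occupy fixed positions. Each kept member of $\cD$ has distribution $\mu$, given the path up to the previous kept entry. Next, suppose that $t\in T$ ends with a refreshment of $c$, giving the index $\zeta$. The current sequence $s'$ is the last one kept, or $s$ at the start. The next kept sequence arises from $s'$ by a fixed finite number of steps that use kernels $v_\eta$ with $\eta<\zeta$, followed by one step that uses $v_\zeta$. The indices $\eta$ may depend on the intervening draws, but $v_\eta v_\zeta=v_\zeta$ holds for all of them. So by backward induction along these steps, the next kept sequence has distribution $v_\zeta(s')$.

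By Lemma \ref{lem:subsequence}, the kept entries are distributed like a path for $c$. The same argument applies to $c'$. For a.e.\ path of $k$ the two subsequences have the same outcome, which proves the lemma.
\end{proof}

We call $U$ the \emph{limit} of the chain. We write $\rk(X)$ for the set-theoretic rank of $X$.

\begin{lemma}\label{lem:limit}
Let $U$ be the limit of $(v_\eta\mid\eta<\xi)$.
\begin{enumerate}
\item (Absorption) $v_\eta U=U$ for all $\eta<\xi$.
\item (Normality) Suppose that for each finite $e\subseteq\cO\cup\omega_1$ we are given a set $H_e$ that belongs to $U(s)$ for all $s\in\cS$. Then $U(\emptyset)$-a.e.\ $(z,X)$ lies in $H_e$ for every finite $e\subseteq z\cup\rk(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A tail of a schedule is a schedule. So by Lemmas \ref{lem:subsequence} and \ref{lem:independent}, the distribution of the outcome, starting from a stem $(d_0,s_1,\dots,d_{n-1},s_n)$, is $U(s_n)$.

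For (1), use a schedule in which $c_0$ is constant with value $\eta$, and apply \eqref{eq:fubini} to the first two entries. For (2), fix $n$. Given a stem as above, there are only countably many finite subsets $e$ of $\bigcup_{i<n}\rho[d_i]\cup\rk(s_n)$, so a.e.\ path through the stem has its outcome in all these $H_e$. By \eqref{eq:fubini} and countable completeness, a.e.\ path has this property for every $n$. Each finite $e\subseteq z\cup\rk(X)$ is covered at some $n$.
\end{proof}

\subsection{Absorbing all counterexamples}

\begin{definition}\label{def:procedure}
We define $\OD_p$ kernels $v_\xi$ by recursion. Let $v_0(s)$ be the distribution of $s\cat\alpha_d$ under $\mu$, where $\alpha_d\in\cB$ is the supremum of the ordinals coded by members of $d$.

Suppose that $(v_\eta\mid\eta<\xi)$ is a chain. Let $U_\xi$ be its limit, and let $u_\xi(s)$ be the distribution of $X$ under $U_\xi(s)$. A \emph{test} is an $\OD_p$ function $y$ that assigns an ultrafilter $y(z,X)$ on $\cB$ to each pair $(z,X)\in\Pot(\cO)\times\cS$. It gives a kernel $U_\xi^y$, where
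\[ A\in U^y_\xi(s)\iff\text{for $U_\xi(s)$-a.e.\ $(z,X)$, for $y(z,X)$-a.e.\ $Y$, }X\cat Y\in A. \]
We stop at $\xi$ if
\begin{equation}\label{eq:stop}
U_\xi^y(u_\xi A)=u_\xi A\quad\text{for all tests $y$ and all $\OD_p$ sets $A\subseteq\cS$.}
\end{equation}
Otherwise we put $v_\xi=U^y_\xi$ for the least test $y$ that violates \eqref{eq:stop}.
\end{definition}

\begin{lemma}\label{lem:stops}
The procedure produces a chain at each stage, and it stops.
\end{lemma}
\begin{proof}
For $\eta<\zeta$ we have $v_\eta U_\zeta=U_\zeta$ by absorption. Hence $v_\eta u_\zeta=u_\zeta$, and $v_\eta v_\zeta=v_\zeta$ if $v_\zeta$ is defined.

Suppose $0<\eta<\zeta$. As we did not stop at $\eta$, there is an $\OD_p$ set $A$ with $v_\eta(u_\eta A)\neq u_\eta A$. But $v_\eta(u_\zeta A)=u_\zeta A$, so $u_\eta A\neq u_\zeta A$. Therefore
\[ \eta\mapsto\{(A,u_\eta A)\mid A\in\cO,\ A\subseteq\cS\} \]
is injective on the nonzero stages. Its values are $\OD_p$ subsets of $\cO\times\cO$, and these form a small set by Lemma \ref{lem:small}. So every stage that is reached is a small ordinal, and the procedure cannot run through all ordinals.
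\end{proof}

\begin{lemma}\label{lem:segments}
Let $\xi>0$ be a stage of the procedure. Suppose that $A\subseteq\cS$ satisfies $v_\eta A=A$ for all $\eta<\xi$, and let $s\in A$. Then for $U_\xi(s)$-a.e.\ $(z,X)$,
\[ X\res(\beta+1)\in A\quad\text{whenever }\lh(s)\leq\beta<\lh(X). \]
\end{lemma}
\begin{proof}
We use induction on $\xi$. Let $\eta<\xi$ and $s'\in A$. We claim that $v_\eta(s')$-a.e.\ $s''$ lies in $A$ and satisfies $s''\res(\beta+1)\in A$ whenever $\lh(s')\leq\beta<\lh(s'')$. That $s''\in A$ follows from $v_\eta A=A$. If $\eta=0$, there is nothing more to check. If $\eta>0$, then $s''$ has the form $X\cat Y$, and the induction hypothesis at $\eta$ covers the initial segments of $X$. Now apply the claim to the successive steps of a path, using \eqref{eq:fubini} and countable completeness.
\end{proof}

\section{Defining extenders}

Let $\xi$ be the stage at which the procedure stops, and write $U=U_\xi$ and $u=u_\xi$. We will show that $\nu_p=U(\emptyset)$ satisfies Theorem \ref{thm:step}. Since $v_0u=u$, for all $s\in\cS$ and $\alpha<\omega_1$ we have
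\begin{equation}\label{eq:rank}
\rk(X)>\alpha\quad\text{for $u(s)$-a.e.\ }X.
\end{equation}

\subsection{Robust ordinals}

\begin{definition}
A set $C\subseteq\cB$ is \emph{$q$-large} if it is $\OD_q$ and belongs to every $\OD_q$ ultrafilter on $\cB$.
\end{definition}

\begin{definition}\label{def:robust}
Let $\omega\leq\kappa<\omega_1$, and let $\cR$ be the set of finitary relations on $\kappa$ that lie in $\HOD_q$. We call $\kappa$ \emph{robust over $q$} if there are a $q$-large set $C$ and an $\OD_q$ set $E\subseteq\HC$ with the following property.
\begin{itemize}
\item[$(\star)$] Whenever $Y\in C$, $\kappa<\lambda<\omega_1$ and $Y\subseteq\lambda$, there are a countable ordinal $\kappa'\geq\lambda$ and a function $j$ on $\cR$ such that
\begin{enumerate}[(a)]
\item $(\kappa,<,a)_{a\in\cR}\prec(\kappa',<,j(a))_{a\in\cR}$, and $j$ sends wellfounded binary relations to wellfounded relations,
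\item for all $a\in\cR$ and $b\in\lambda^{<\omega}$, we have $b\in j(a)$ iff $(Y,b,a)\in E$, and
\item $Y=\{\alpha\mid(\beta,\alpha)\in j(a)\}$ for some $a\in\cR$ and $\beta\leq\kappa$.
\end{enumerate}
\end{itemize}
\end{definition}

The set $\cR$ is countable, and $(\star)$ is a first order statement about $\kappa$ and $\cR$ in $(\HC,\in,C,E)$. So by Lemma \ref{lem:uB} it persists to all generic extensions. This is how we will reach uncountable $\lambda$.

\subsection{Generating the relations on $\kappa$}

For $X\in\cS$, $A\in\cO$ and $1\leq m<\omega$, let
\[ A_m[X]=\{b\in\rk(X)^m\mid(X,b)\in A\}. \]

\begin{lemma}\label{lem:generate}
For $U(\emptyset)$-a.e.\ $(z,X)$, the finitary relations on $\rk(X)$ in $\HOD_{p,z,X}$ are exactly the sets $A_m[X]$ with $A\in z$.
\end{lemma}
\begin{proof}
Each $A_m[X]$ is $\OD_{p,X}$. For the converse, let $a(z,X)$ be the least finitary relation on $\rk(X)$ in $\HOD_{p,z,X}$ that is not of the required form, or $\emptyset$ if there is none. For $b\in\omega_1^{<\omega}$ put
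\[ F_b=\{s\in\cS\mid b\in a(z,X)\text{ for $U(s)$-a.e.\ }(z,X)\}. \]
By absorption, $v_\eta F_b=F_b$ for all $\eta<\xi$, and the same holds for $\cS\setminus F_b$. Let $A$ be the set of pairs $(X,b)$ such that $X\res(\beta+1)\in F_b$ for all sufficiently large $\beta<\lh(X)$. Then $A\in\cO$.

Fix $b$ and $s$, and apply Lemma \ref{lem:segments} to whichever of $F_b$ and $\cS\setminus F_b$ contains $s$. We get that for $U(s)$-a.e.\ $(z,X)$,
\[ (X,b)\in A\iff s\in F_b\iff b\in a(z,X). \]
By normality, for $U(\emptyset)$-a.e.\ $(z,X)$ the two outer statements are equivalent for all $b\in\rk(X)^{<\omega}$. Also $A\in z$ almost everywhere. So almost everywhere $a(z,X)$ is of the required form, which means that there is no counterexample.
\end{proof}

\subsection{Elementarity}

For $z\subseteq\cO$ and $X\in\cS$, let
\[ \fA_z(X)=(\rk(X),<,A_m[X])_{A\in z,\,1\leq m<\omega}. \]
Write $X\prec_zX'$ if $\fA_z(X)\prec\fA_z(X')$ and, for all $A\in z$, the relation $A_2[X']$ is wellfounded if $A_2[X]$ is. Put
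\[ C(z,X)=\{Y\in\cB\mid X\prec_zX'\text{ for $u(X\cat Y)$-a.e.\ }X'\}. \]

\begin{lemma}\label{lem:large}
For $U(\emptyset)$-a.e.\ $(z,X)$, the set $C(z,X)$ is $(p,z,X)$-large.
\end{lemma}
\begin{proof}
Let $y(z,X)$ be the least $\OD_{p,z,X}$ ultrafilter on $\cB$ that does not contain $C(z,X)$. If there is none, let it be the principal ultrafilter at $\emptyset$. Then $y$ is a test, and it suffices to show that $C(z,X)\in y(z,X)$ almost everywhere.

Let $B\subseteq\cS$ be $\OD_p$ and $s\in\cS$. For $U(s)$-a.e.\ $(z,X)$ we have
\begin{equation}\label{eq:transfer}
X\in B\iff\text{for $y(z,X)$-a.e.\ $Y$, for $u(X\cat Y)$-a.e.\ $X'$, }X'\in B.
\end{equation}
Indeed, almost everywhere the left side is equivalent to $s\in uB$ and the right side to $s\in U^y(uB)$. These two sets are equal by \eqref{eq:stop}.

For finite $e\subseteq\cO\cup\omega_1$, consider the sets $B$ of the forms
\[ \{X'\mid b\in\rk(X')^{<\omega}\text{ and }\fA_\cO(X')\models\varphi(b)\}
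\quad\text{and}\quad\{X'\mid A_2[X']\text{ is wellfounded}\}, \]
where $A$, the members of $\cO$ mentioned in $\varphi$, and the entries of $b$ all lie in $e$. There are countably many of them, and each is $\OD_p$. By normality, $U(\emptyset)$-a.e.\ $(z,X)$ satisfies \eqref{eq:transfer} for all $B$ arising from any finite $e\subseteq z\cup\rk(X)$.

Fix such a pair. These sets $B$ still form a countable family. So for $y(z,X)$-a.e.\ $Y$ and $u(X\cat Y)$-a.e.\ $X'$, every member of the family that contains $X$ also contains $X'$. This says that $X\prec_zX'$. Hence $C(z,X)\in y(z,X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:step}]
The ultrafilter $\nu_p=U(\emptyset)$ was defined uniformly from $p$. By \eqref{eq:rank}, for $\nu_p$-a.e.\ $t=(z,X)$ the ordinal $\kappa=\rk(X)$ is infinite and above the given countable ordinal. Moreover, for a.e.\ $t$ the conclusions of Lemmas \ref{lem:generate} and \ref{lem:large} hold, and $z$ contains the set
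\[ I=\{(X',(\beta,\alpha))\mid X'\in\cS,\ \beta<\lh(X'),\ \alpha\in X'(\beta)\}. \]
Fix such a $t$. We show that $\kappa$ is robust over $(p,t)$.

By Lemma \ref{lem:generate}, $\cR=\{A_m[X]\mid A\in z,\ 1\leq m<\omega\}$. If $X\prec_zX'$, then $j_{X'}(A_m[X])=A_m[X']$ is well defined on $\cR$ and satisfies (a), with $\kappa'=\rk(X')$. Let $C=C(z,X)$ and
\[ E=\{(Y,b,a)\in C\times\omega_1^{<\omega}\times\cR\mid b\in j_{X'}(a)\text{ for $u(X\cat Y)$-a.e.\ }X'\}. \]
Let $Y$ and $\lambda$ be as in $(\star)$. For $u(X\cat Y)$-a.e.\ $X'$ we have $X\cat Y\subseteq X'$, $X\prec_zX'$ and $\rk(X')\geq\lambda$. Since $\lambda^{<\omega}\times\cR$ is countable, $j_{X'}$ also satisfies (b) for a.e.\ $X'$. For any such $X'$, clause (c) holds with $a=I_2[X]$ and $\beta=\lh(X)\leq\kappa$.
\end{proof}

\section{Proving the main theorem}

\subsection{Alternating the two steps}

We first check that largeness survives the addition of a typical parameter.

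\begin{lemma}\label{lem:persist}
Let $p$ be a set.
\begin{enumerate}
\item For each $\gamma<\omega_1$, the set $\{Y\in\cB\mid Y\cap\gamma\in\HOD_p\}$ is $p$-large.
\item If $C$ is $p$-large and $\nu$ is an $\OD_p$ ultrafilter, then $C$ is $(p,t)$-large for $\nu$-a.e.\ $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Under an $\OD_p$ ultrafilter, $Y\cap\gamma$ is constant almost everywhere, and the constant value is $\OD_p$.

(2) Otherwise, for a.e.\ $t$ let $y_t$ be the least $\OD_{p,t}$ ultrafilter on $\cB$ that does not contain $C$. Then $\{A\subseteq\cB\mid A\in y_t\text{ for $\nu$-a.e.\ }t\}$ is an $\OD_p$ ultrafilter that does not contain $C$.
\end{proof}

Define a process $k$ on $V_{\omega_1+\omega}$ as follows. If $p$ has even length, $k(p)$ is given by $\nu_p$. If $p$ has odd length, $k(p)$ is the distribution of $[x]_p$ under the cone measure. This process is $\OD$.

By recursion we define an $\OD$ $k$-tree $T_0$ with empty stem. Along each $p\in T_0$ of length $n$ we also define countable ordinals $\gamma_0<\dots<\gamma_{n-1}$ and $p$-large sets $C_0,\dots,C_{n-1}$. Given these, put $q=p\cat t$ into $T_0$ iff
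\begin{enumerate}
\item $C_0,\dots,C_{n-1}$ are $q$-large, and
\item some countable ordinal above $\gamma_0,\dots,\gamma_{n-1}$ is robust over $q$ if $n$ is even, and Woodin in $\HOD_q$ if $n$ is odd.
\end{enumerate}
This holds for $k(p)$-a.e.\ $t$, by Lemma \ref{lem:persist}, Theorem \ref{thm:step} and Fact \ref{fact:woodin}. Let $\gamma_n$ be the least ordinal as in (2). For even $n$ let $(C,E_n)$ be the least pair witnessing its robustness, and for odd $n$ let $C=\cB$. In both cases put
\[ C_n=\{Y\in C\mid Y\cap\gamma_n\in\HOD_q\}. \]
This set is $q$-large by Lemma \ref{lem:persist}.

Let $G\subseteq\bP_k$ be generic with $T_0\in G$. Write $p_n=x_G\res n$, and let $\gamma_n$, $C_n$ and $E_n$ be the objects defined along $x_G$. Let $M$ be the class of sets that are hereditarily definable in $(V[G],\in,V)$ from $x_G$ and ordinals. Then $M\models\ZFC$, and $M$ contains each $\HOD_{p_n}$, as computed in $V$.

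\begin{lemma}\label{lem:allY}
For all $n$, every set of ordinals $Y\in M$ belongs to $C_n^G$. In particular,
\[ \Pot(\gamma_n)\cap M=\Pot(\gamma_n)\cap\HOD_{p_{n+1}}. \]
\end{lemma}
\begin{proof}
The definition of $Y$ provides an $\OD$ name $\dot Y$ for it, which we may take to be forced to name a set of ordinals. For each $m>n$,
\[ \{A\subseteq\cB\mid p_m\dforces\dot Y\in A^{\dot G}\} \]
is an $\OD_{p_m}$ ultrafilter on $\cB$, by Lemmas \ref{lem:uB} and \ref{lem:prikry}. So it contains the $p_m$-large set $C_n$. By Lemma \ref{lem:prikry}(4), $Y\in C_n^G$.

The set $P=\Pot(\gamma_n)\cap\HOD_{p_{n+1}}$ belongs to $\HC^V$, and $Y\cap\gamma_n\in P$ for all $Y\in C_n$. By Lemma \ref{lem:uB}, the same holds for all $Y\in C_n^G$.
\end{proof}

For odd $n$, the ordinal $\gamma_n$ is inaccessible in $\HOD_{p_{n+1}}$, so by Lemma \ref{lem:allY} this model and $M$ have the same $V_{\gamma_n+1}$. Hence $\gamma_n$ is Woodin in $M$.

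\subsection{The robust ordinals are strong}

\begin{lemma}\label{lem:strong}
For even $n$, the ordinal $\kappa=\gamma_n$ is a strong cardinal in $M$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:allY}, the set $\cR$ from Definition \ref{def:robust}, for $q=p_{n+1}$, consists of all finitary relations on $\kappa$ in $M$. Let $\lambda>\kappa$ be any ordinal and let $Y\subseteq\lambda$ be in $M$. Then $Y\in C_n^G$. So after collapsing $\lambda$ over $V[G]$, we can apply $(\star)$ to obtain $\kappa'$ and $j$. By (b), the set
\[ F=\{(b,a)\in\lambda^{<\omega}\times\cR\mid b\in j(a)\} \]
is defined in $(V[G],\in,V)$ by the condition $(Y,b,a)\in E_n^G$. Therefore $F\in M$.

By (a), the sets $F_b=\{a\subseteq\kappa^{\lh(b)}\mid(b,a)\in F\}$, for nonempty $b$, form a system of ultrafilters in $M$ that is coherent under coordinate maps. In $M$, form the usual extender ultrapower $i\colon M\to N$ by this system. Its elements are the classes $[b,f]$, where $f\in M$ is a function on $\kappa^{\lh(b)}$.

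We claim that $N$ is wellfounded. Otherwise $M$ contains a sequence $(b_m,f_m\mid m<\omega)$ representing an infinite $\in$-descending sequence. In $M$, choose injections $e_m\colon\kappa^{\lh(b_m)}\to\kappa$ with pairwise disjoint ranges, and let
\[ R=\{(e_{m+1}(x),e_m(x'))\mid m<\omega,\ f_{m+1}(x)\in f_m(x')\}. \]
Then $R\in\cR$ is wellfounded. By elementarity, the ordinals $j(e_m)(b_m)$ form a descending sequence in $j(R)$. This contradicts (a). So we may take $N$ to be transitive.

For functions $f$ into $\kappa$, the assignment $[b,f]\mapsto j(f)(b)$ is an order embedding of $i(\kappa)$ into $\kappa'$. It sends $[(\alpha),\mathrm{id}]$ to $\alpha$ for $\alpha<\lambda$, so its range includes $\lambda$. It also sends $i(\alpha)$ to $\alpha$ for $\alpha<\kappa$. It follows that $[(\alpha),\mathrm{id}]=\alpha$ for all $\alpha<\lambda$, that $i(\kappa)\geq\lambda$, and that $i$ has critical point $\kappa$. By \L o\'s's theorem,
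\[ i(a)\cap\lambda^{<\omega}=j(a)\cap\lambda^{<\omega}\quad\text{for all }a\in\cR. \]
Now (c) gives $Y\in N$. Since $Y$ can be chosen to code any rank initial segment of $M$, and $\lambda$ can be arbitrarily large, $\kappa$ is strong in $M$.
\end{proof}

Thus $T_0$ forces that $\sup_n\gamma_n$ is both a limit of Woodin cardinals and a limit of strong cardinals in $M$.

\subsection{Returning to an inner model}

It remains to find, inside $V$, a transitive class with the same first order properties.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Work in the given model, which we have been calling $V$. Call an $\OD$ $\bP_k$-name $\tau$ a \emph{term} if $T_0\Vdash\tau\in M$. Identify terms $\sigma$ and $\tau$ if $\emptyset\dforces\sigma=\tau$, and put $\sigma\mathrel{\varepsilon}\tau$ if $\emptyset\dforces\sigma\in\tau$. Let $M^*$ be the resulting class structure.

Any member of $M$ that is specified by a formula from $x_G$ and finitely many terms is itself named by a term. To get one, take all pairs $(\sigma,T)$ such that $\sigma$ is a name of rank below a suitable bound and $T$ forces $\sigma$ into the specified set. This applies to the least witness for an existential statement in the canonical wellorder of $M$. With Lemma \ref{lem:prikry}(3), induction on formulas therefore gives
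\[ M^*\models\varphi(\tau_1,\dots,\tau_m)\iff\emptyset\dforces\varphi^M(\tau_1,\dots,\tau_m). \]
So $M^*$ satisfies $\ZFC$ and has a limit of Woodin cardinals that is a limit of strong cardinals.

The relation $\varepsilon$ is set-like modulo the identification. For if $\sigma\mathrel{\varepsilon}\tau$, then $\sigma$ is identified with the term for ``$\sigma$ if $\sigma\in\tau$, and $\emptyset$ otherwise'', and for this term the rank of $\tau$ is a suitable bound. The relation is also wellfounded. Otherwise, since the terms are wellordered, there would be a sequence with $\tau_{m+1}\mathrel{\varepsilon}\tau_m$ for all $m$. By Lemma \ref{lem:prikry}(2), a single condition would then force an infinite $\in$-descending sequence.

Finally, the check names of ordinals give a proper class of distinct ordinals of $M^*$. So the transitive collapse of $M^*$ contains all ordinals and is the required model.
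\end{proof}

\end{document}
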